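\documentclass{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{times,amsmath,amssymb,tikz}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cg}{\mathsf{C}}
\newcommand{\Eg}{\mathsf{E}}
\newcommand{\Hg}{\mathsf{H}}
\newcommand{\Kg}{\mathsf{K}}
\newcommand{\Pg}{\mathsf{P}}
\newcommand{\Ug}{\mathsf{U}}
\newcommand{\Tg}{\mathsf{T}}
\newcommand{\Bg}{\mathsf{B}}
\newcommand{\Wings}{\mathcal{W}}
\newcommand{\win}[2]{\langle #1,#2\rangle}
\newcommand{\Dgm}{\mathrm{Dgm}}
\newenvironment{result}[1]
  {\par\medskip\noindent{\scshape #1.}\ \itshape}{\par\medskip}
\newenvironment{proof}
  {\par\noindent{\scshape Proof.}\ }{\hfill$\square$\par\bigskip}

\title{A Short Proof of the Pyramid Basis Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

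\begin{document}
\maketitle

\begin{abstract}
  Let $f\colon\X\to\R$ be continuous. The Pyramid Basis Theorem of Bendich,
  Edelsbrunner, Morozov, and Patel extends every basis of the level set zigzag
  of $f$ to compatible bases for the homology of its closed, half-open, and open
  interlevel sets. We prove it by writing all these groups as relative homology
  groups of one filtered complex, representing each interval of the given basis
  by one chain, and applying the five lemma. The rules for reading homology and
  its robustness from the extended persistence diagram follow, with one formula
  for all four types of interlevel sets.
\end{abstract}

\section{Introduction}
\label{sec1}

The extended persistence diagram of a function is defined by its sublevel and
superlevel sets. It nevertheless determines the homology of the preimage of every
interval, and it says how much of this homology survives a perturbation. Bendich,
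Edelsbrunner, Morozov, and Patel \cite{BEMP13} derive these facts from their
\emph{Pyramid Basis Theorem}: any basis of the level set zigzag extends to the
Mayer--Vietoris pyramid of \cite{CSM09}. Their proof moves the basis across one
diamond at a time. A move has six cases and needs an independence argument, and the
reading rules are found by following four kinds of intervals through the four faces
of the pyramid.

Later proofs go through general structure theorems. Botnan, Lebovici, and Oudot
\cite[Section~7]{BLO20a} extend the pyramid to a grid and apply their theorem that
weakly exact two-parameter modules are sums of rectangle modules; a continuous
version is in \cite{BLO20b}. Bauer, Botnan, and Fluhr \cite{BBF21} glue the pyramids
of all dimensions into a strip and decompose cohomological functors on it. Usher
\cite{Ush26} classifies cospans of filtered complexes and maps their summands to the
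strip. These theorems apply more widely than the original one, but each has a
substantial proof of its own. They also assert that some decomposition exists, while
the original theorem extends a prescribed one.

We prove the original statement directly. Specifically,
\begin{enumerate}
  \item[I.] we identify every group in the pyramid with $\Hg(\Kg_j/\Kg_i)$, for a
    single filtered complex $\Kg$, and
  \item[II.] we lift each interval of the given basis to one chain in $\Kg$, and
    deduce from the five lemma that these chains and their boundaries give bases
    for all $i\le j$ at once.
\end{enumerate}
The proof uses no decomposition theorem, no diamond principle, and no finiteness of
ranks. Since it describes the basis explicitly, it also shortens the applications:
\begin{enumerate}
  \item[III.] the eight regions of the diagram listed in \cite{BEMP13} become one
    rule, namely that a point counts when exactly one of its birth and its death
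    lies between $i$ and $j$, and
  \item[IV.] the well group becomes the image of a single map.
\end{enumerate}
Several ingredients are borrowed. The complex $\Kg$ is the cone used to compute
extended persistence in \cite{CEH09}, in the algebraic form found in \cite{SXZ23}.
Modeling a filtered complex by pairs $c,\partial c$ goes back to Barannikov
\cite{Bar94}, and relations between the persistence of a filtration and the homology
of its quotients appear in \cite{SMV11,BP17}. Closest in spirit are the \emph{apex
representatives} of Dey, Hou, and Morozov \cite{DHM25}. Taking the Pyramid Basis
Theorem as known, they use the cone to compute one cycle that generates each summand.
We go in the opposite direction, constructing such generators from a zigzag basis in
order to prove the theorem. The shifts used for IV are the usual interleavings of
persistence, developed for the strip in \cite{BBF21}.

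\paragraph{Outline.}
Section~\ref{sec2} fixes the definitions. Section~\ref{sec3} proves the theorem and
the reading rule for homology. Section~\ref{sec4} treats robustness, and
Section~\ref{sec5} comments on the scope of the argument.

\section{Background}
\label{sec2}

The notions in this section are those of \cite{BEMP13,CSM09}. From homological
algebra, we need the long exact sequence of a short exact sequence of complexes, the
five lemma, and the fact that the mapping cone of a chain map is acyclic if the map
induces an isomorphism on homology.

\subsection{Spaces}

\paragraph{Interlevel sets.}
For $a\in[-\infty,\infty]$, put $\X_a=\{f\le a\}$ and $\X^a=\{f\ge a\}$. An interval
$I$ with endpoints $a\le b$ determines a pair of spaces, written $f^{-1}I$:
\begin{align*}
  f^{-1}[a,b]&=(\X^a\cap\X_b,\emptyset), & f^{-1}[a,b)&=(\X^a,\X^b),\\
  f^{-1}(a,b]&=(\X_b,\X_a),              & f^{-1}(a,b)&=(\X,\X_a\cup\X^b),
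\end{align*}
where we require $a<b$ in the open case.

\paragraph{Chains and excision.}
Coefficients lie in a field, and $\Hg$ is the direct sum of the homology groups of
all dimensions. The chains $\Cg(\U)$ of a closed subspace form a subcomplex of
$\Cg(\X)$. The Mayer--Vietoris sequences of closed subspaces used throughout
\cite{BEMP13} presuppose \emph{excision}, that is, that
\begin{equation}
  \Hg(\U,\U\cap\V)\to\Hg(\U\cup\V,\V)\quad\mbox{is an isomorphism.}
  \label{eq:exc}
\end{equation}
We too assume this for the closed subspaces that occur. Section~\ref{sec3} needs only
$\U=\X^a$ and $\V=\X_b$, for the values $a,b$ in the pyramid. With singular chains,
this is automatic if $a\ne b$, and for $a=b$ it is the hypothesis for the
Mayer--Vietoris sequence of $\X$ cut along a level set. Section~\ref{sec4} needs
excision also for the perturbations of $f$. If $\X$ is compact Hausdorff, we may use
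\v{C}ech homology, with chains dual to the Alexander--Spanier cochains. Then
\eqref{eq:exc} holds for all closed $\U$ and $\V$ \cite[Theorem~6.6.5]{Spa66}, so the
assumption restricts neither $f$ nor its perturbations.

\paragraph{The pyramid.}
Fix values $-\infty=s_0<s_1<\dots<s_n=\infty$. (For bounded $f$, any values below and
above its range give the same spaces as $s_0$ and $s_n$.) The \emph{nodes} of the
pyramid are the intervals $I$ with endpoints among the $s_i$, and $I$ carries the
group $\Hg(f^{-1}I)$. The four types fill the four triangles in
Figure~\ref{fig:pyramid}, which are glued by ignoring the left bracket at $-\infty$
and the right bracket at $\infty$. Within a triangle, moving one endpoint to an
adjacent value is a \emph{step}, and the inclusion of pairs gives an arrow along it.
A step goes to the right if it increases an endpoint in the bottom triangle, decreases
one in the top triangle, lengthens the interval in the left triangle, or shortens it
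in the right triangle.

\begin{figure}[hbt]
  \centering
  \begin{tikzpicture}[scale=0.95]
    \draw (-2.2,-2.2) rectangle (2.2,2.2);
    \draw (-2.2,2.2)--(2.2,-2.2);
    \draw[very thick,dashed] (-2.2,-2.2)--(2.2,2.2);
    \draw[very thick] (-2.2,-2.2)--(2.2,-2.2);
    \node[align=center] at (0,-1.45) {$[a,b]$\\ $\win{b}{\bar a}$};
    \node[align=center] at (1.45,0)  {$[a,b)$\\ $\win{\bar b}{\bar a}$};
    \node[align=center] at (-1.45,0) {$(a,b]$\\ $\win{a}{b}$};
    \node[align=center] at (0,1.45)  {$(a,b)$\\ $\win{a}{\bar b}$};
  \end{tikzpicture}
  \caption{The four types of intervals, with the windows assigned to them in
    Section~\ref{sec3}. The level set zigzag runs along the bottom side, and the
    extended filtration along the dashed diagonal.}
  \label{fig:pyramid}
\end{figure}

A \emph{monotonic path} goes by steps to the right from a node $(a,a]$ to a node
$[b,b)$. Two such paths are the \emph{level set zigzag},
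\[
  \Hg(f^{-1}[s_0,s_0])\to\Hg(f^{-1}[s_0,s_1])\leftarrow\Hg(f^{-1}[s_1,s_1])
  \to\dots\leftarrow\Hg(f^{-1}[s_n,s_n]),
\]
and the \emph{extended filtration},
\[
  \Hg(\X_{s_0})\to\dots\to\Hg(\X_{s_n})=\Hg(\X,\X^{s_n})\to\dots\to\Hg(\X,\X^{s_0}).
\]

\subsection{Bases}

\paragraph{Zigzags and the pyramid.}
A \emph{basis} of a zigzag consists of a set of \emph{labels} and a homogeneous vector
for each label at each node, subject to three conditions. The non-zero vectors at a
node form a basis of its group. Each arrow takes a non-zero vector to the vector,
possibly zero, with the same label. Finally, each label is non-zero on one interval of
consecutive nodes.

A \emph{basis of the pyramid} is an assignment of vectors to labels and nodes that
restricts to a basis on every monotonic path, and whose labels match the intervals of
different paths as in \cite{CSM09}. To describe this matching, record an interval by
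the two steps that bound it. When the path is pushed across a diamond of four steps, a
bounding step on the diamond is replaced by the opposite side.

\paragraph{Extended persistence.}
Give each $x\in[-\infty,\infty]$ two \emph{cuts}, $x$ and $\bar x$, which index
$\Hg(\X_x)$ and $\Hg(\X,\X^x)$. We order the cuts as in the extended filtration: first
the unbarred ones by increasing value, then the barred ones by decreasing value, with
$\infty=\overline{\infty}$. The last cut is $\omega=\overline{-\infty}$.

When we speak of the diagram, we assume that $f$ is \emph{tame}: these groups have
finite rank, and there are finitely many \emph{critical} values such that the map from
cut $\sigma$ to cut $\tau$ is an isomorphism unless $[\sigma,\tau]$ contains a cut of
a critical value. The other values are \emph{regular}. Choose the $s_i$ regular and
separating the critical values. Like every finite zigzag of finite-dimensional vector
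spaces, the extended filtration has a basis, and its multiset of intervals is unique
\cite{CS10}. A label of dimension $p$ appears at a critical cut $\beta$ and disappears
at a critical cut $\delta$. The points $(\beta,\delta)$ form the \emph{diagram}
$\Dgm_p(f)$. A point is \emph{ordinary}, \emph{extended}, or \emph{relative} if none,
one, or both of its cuts are barred.

\subsection{Well Groups}

Let $I$ have finite endpoints $a\le b$, with $a<b$ unless $I$ is closed. Put
$\A=[a,b]$ and $\A'=\A\setminus I$. For $r\ge0$, let $\Y_r$ and $\Y_r'$ be the sets of
points at which $f$ is within distance $r$ of $\A$ and of $\A'$. Every continuous $h$
with $\|h-f\|_\infty\le r$ gives a map
\[
  \mathsf{j}_h\colon\Hg(h^{-1}(\A),h^{-1}(\A'))\to\Hg(\Y_r,\Y_r').
\]
The \emph{well group} $\Ug(r)$ is the intersection of the images of all these maps
\cite{EMP11,BEMP13}. We write $\Tg_r$ and $\Bg_r$ for the images obtained from $h=f-r$
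and $h=f+r$.

\section{Windows and Homology}
\label{sec3}

We first replace the pyramid by one filtered complex. Two short lemmas about filtered
complexes then give the theorem.

\paragraph{Coning the superlevel sets.}
Let $\Sigma$ raise the dimension of a chain by one, and define
\[
  \Kg_x=\Cg(\X_x),\qquad \Kg_{\bar x}=\Cg(\X)\oplus\Sigma\Cg(\X^x),\qquad
  \partial(u+\Sigma v)=\partial u+v-\Sigma\partial v .
\]
These complexes increase with the cut. The first, $\Kg_{-\infty}$, is zero. The last,
$\Kg_\omega$, is the cone of the identity and is therefore acyclic. A \emph{window} is
a pair of cuts $\sigma\le\tau$, and its homology is
$\Hg\win{\sigma}{\tau}=\Hg(\Kg_\tau/\Kg_\sigma)$. Moving the cuts forward induces a
map on homology.

\begin{result}{Window Lemma}
  The maps $v\mapsto\Sigma v$ in the first row and $u+\Sigma v\mapsto u$ in the second
  row induce isomorphisms
  \begin{align*}
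    \Hg_p(f^{-1}[a,b])&\to\Hg_{p+1}\win{b}{\bar a}, &
    \Hg_p(f^{-1}[a,b))&\to\Hg_{p+1}\win{\bar b}{\bar a},\\
    \Hg_p\win{a}{b}&\to\Hg_p(f^{-1}(a,b]), &
    \Hg_p\win{a}{\bar b}&\to\Hg_p(f^{-1}(a,b)).
  \end{align*}
  They turn the arrows in each triangle into forward moves of a cut. A node on the
  extended filtration is described by both $\win{\tau}{\omega}$ and
  $\win{-\infty}{\tau}$, and the two descriptions are related by the connecting
  homomorphism. Every other node has only one description.
\end{result}
\begin{proof}
  In the half-open cases, the quotients are $\Sigma\Cg(\X^a,\X^b)$ and
  $\Cg(\X_b,\X_a)$ by definition. In the closed case, $\Sigma\Cg(\X^a\cap\X_b)$ is a
  subcomplex of $\Kg_{\bar a}/\Kg_b$, and the quotient is the cone of
  $\Cg(\X^a,\X^a\cap\X_b)\to\Cg(\X,\X_b)$. In the open case, $\Kg_{\bar b}/\Kg_a$ maps
  onto $\Cg(\X,\X_a\cup\X^b)$, and the kernel is the cone of
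  $\Cg(\X^b)\to\Cg(\X_a\cup\X^b,\X_a)$. Both cones are acyclic by excision.

  Both formulas commute with inclusions. The two entries of a row coincide for
  $b=\infty$. The two entries of a column describe the same node for $a=-\infty$. If
  $v$ is a cycle of that pair of spaces, then the connecting homomorphism takes
  $\Sigma v$ to $v-\Sigma\partial v$, which the second row takes back to $v$.
\end{proof}

\paragraph{Sweeping the layers.}
Rename the cuts $s_0<\dots<s_n=\bar s_n<\dots<\bar s_0$ as $0,1,\dots,N$, with $N=2n$.
We call the gap between cuts $k-1$ and $k$ the \emph{layer} $k$, so the window
$\win{i}{j}$ contains the layers $i+1,\dots,j$. A \emph{sweep} is a sequence of windows
$W_k=\win{i_k}{j_k}$, for $0\le k\le N$, that starts with $i_0=j_0$ and gains one layer
in each step. Raising $j$ gives a forward arrow $\Hg(W_k)\to\Hg(W_{k+1})$, and lowering
$i$ gives a backward arrow. A sweep thus defines a zigzag that begins and ends with
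zero. By the Window Lemma, the level set zigzag, read from right to left, is the sweep
\[
  \win{n}{n},\ \win{n}{n+1},\ \win{n-1}{n+1},\ \win{n-1}{n+2},\ \dots,\ \win{0}{N},
\]
and the extended filtration is the sweep $\win00,\win01,\dots,\win0N$.

\paragraph{Lifting an interval.}
A \emph{link} consists of two layers $\beta<\delta$ and a homogeneous chain
$c\in\Kg_\delta$ with $\partial c\in\Kg_\beta$. A window \emph{splits} the link if it
contains exactly one of the two layers. The \emph{trace} of the link in
$\Hg\win{i}{j}$ is
\[
  [\partial c]\ \mbox{ if } i<\beta\le j<\delta,\qquad
  [c]\ \mbox{ if } \beta\le i<\delta\le j,\qquad
  0\ \mbox{ if the link is not split.}
\]

\begin{result}{Lifting Lemma}
  Given a basis of a sweep, the vectors of each label are the traces of one link, which
  is split precisely by those $W_k$ at which the label is non-zero.
\end{result}
\begin{proof}
  Let the vectors $u_k\in\Hg(W_k)$ of the label be non-zero for $m\le k\le m'$. Let $e$
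  be the layer gained by $W_m$, and $e'$ the layer gained by $W_{m'+1}$. Exactly the
  windows $W_m,\dots,W_{m'}$ contain one of $e,e'$ but not both. We first find a single
  chain $w\in\Kg_e$ that represents all of $u_m,\dots,u_{m'}$.

  If the arrow between $W_{m-1}$ and $W_m$ is forward, then $e=j_m$, and every
  representative of $u_m$ lies in $\Kg_e$. If it is backward, then $u_m$ maps to zero in
  $\Hg\win{e}{j_m}$, so subtracting a boundary moves a representative into $\Kg_e$.

  Suppose now that $w\in\Kg_e$ represents $u_m,\dots,u_k$. Since
  $i_k\le\dots\le i_m<e$, \emph{this remains true if we add to $w$ a chain of
  $\Kg_{i_k}$}. Let $k<m'$. If the next arrow is forward, then $w$ already represents
  $u_{k+1}$. If it is backward, then $u_{k+1}$ maps to $u_k$, so it has a representative
  $w+t+\partial v$ with $t\in\Kg_{i_k}$ and $v\in\Kg_{j_k}$. We replace $w$ by $w+t$ and
  continue.

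  At $k=m'$, consider the next arrow once more. If it is backward, then $e'=i_k$ and
  $\partial w\in\Kg_{e'}$, so we take the link with layers $e'<e$ and chain $w$. If it
  is forward, then $u_k$ maps to zero in $\Hg\win{i_k}{e'}$, so $w+t=\partial c$ with
  $t\in\Kg_{i_k}$ and $c\in\Kg_{e'}$. We take the link with layers $e<e'$ and chain $c$.
\end{proof}

\paragraph{Spreading the basis.}
Given a family of links, call a window \emph{good} if the traces of the links it splits
form a basis of its homology.

\begin{result}{Spreading Lemma}
  If the windows of one sweep are good, then all windows are good.
\end{result}
\begin{proof}
  Let $\Eg$ be the complex with two basis elements for each link, $\hat c$ and
  $\partial\hat c$, filtered so that they enter at $\delta$ and at $\beta$. Then
  $\hat c\mapsto c$ defines a chain map $\Eg\to\Kg_N$ that takes each $\Eg_j$ into
  $\Kg_j$. The group $\Hg(\Eg_j/\Eg_i)$ has one basis vector for each link split by
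  $\win{i}{j}$, and this vector maps to the trace. Hence $\win{i}{j}$ is good if and
  only if $\Hg(\Eg_j/\Eg_i)\to\Hg(\Kg_j/\Kg_i)$ is an isomorphism.

  For $i\le j\le k$, apply the five lemma to the long exact sequences of the triples
  $(\Eg_k,\Eg_j,\Eg_i)$ and $(\Kg_k,\Kg_j,\Kg_i)$. If two of the windows $\win{i}{j}$,
  $\win{j}{k}$, $\win{i}{k}$ are good, then so is the third. Bounding a good window is
  therefore an equivalence relation on the cuts. Consecutive windows of a sweep share a
  cut, and every cut bounds one of its windows. So all cuts are equivalent.
\end{proof}

\paragraph{Returning to the pyramid.}
Suppose $\win{i}{j}$ splits a link, and let $i\le i'$ and $j\le j'$. The map
$\Hg\win{i}{j}\to\Hg\win{i'}{j'}$ obeys the following rule:
\begin{equation}
  \parbox{0.8\textwidth}{the trace maps to the trace if both windows contain the same
  one of $\beta,\delta$ and not the other, and it maps to zero otherwise.}
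  \label{eq:rule}
\end{equation}
Indeed, the representing chain does not change. For $\partial c$, the second
alternative means $\beta\le i'$ or $\delta\le j'$, so $\partial c$ lies in $\Kg_{i'}$
or bounds in $\Kg_{j'}$. For $c$, it means $\delta\le i'$, so $c$ lies in $\Kg_{i'}$.

\begin{result}{Pyramid Basis Theorem}
  Every basis of the level set zigzag is the restriction of a basis of the pyramid. The
  same holds for every basis of the extended filtration.
\end{result}
\begin{proof}
  Both zigzags are sweeps. Lift the labels to links, and give each node the traces in
  its window. This is consistent along the extended filtration: $\win{k}{N}$ and
  $\win{0}{k}$ both split a link exactly when $\beta\le k<\delta$, and the connecting
  homomorphism takes $[c]$ to $[\partial c]$. By the Lifting Lemma, we have extended the
  given vectors, and by the Spreading Lemma, we have a basis at every node. An arrow
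  changes the window by only one layer, so by \eqref{eq:rule} it takes each non-zero
  vector to the vector with the same label.

  It remains to identify the intervals on a monotonic path. For a node in the left or
  top triangle, let $S$ be the set of layers in its window. For a node in the bottom or
  right triangle, let $S$ be the complement of that set. The two definitions agree where
  both apply, and a label is non-zero if and only if $S$ contains exactly one of its two
  layers. The set $S$ is empty on the left side of the pyramid and full on the right
  side, and each step to the right adds one layer; see Figure~\ref{fig:pyramid}. On any
  monotonic path, a label is therefore non-zero on one interval, bounded by the steps
  that add $\beta$ and $\delta$. Opposite sides of a diamond add the same layer, so the
  intervals are matched as required.
\end{proof}

\paragraph{Reading the diagram.}
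Let $f$ be tame, and return to the original names of the cuts. For a window whose cuts
are regular, define the multiset
\begin{align*}
  \Wings_q\win{\sigma}{\tau}
    ={}&\{(\beta,\delta)\in\Dgm_{q-1}(f)\mid\beta<\sigma<\delta<\tau\}\\
       &\sqcup\{(\beta,\delta)\in\Dgm_{q}(f)\mid\sigma<\beta<\tau<\delta\}.
\end{align*}

\begin{result}{Reading Lemma}
  For any finitely many windows $W$ with regular cuts, the groups $\Hg_q(W)$ have bases
  indexed by $\Wings_q(W)$ with the following property. Each map $\Hg_q(W)\to\Hg_q(W')$
  that moves cuts forward matches the basis vectors of the points in
  $\Wings_q(W)\cap\Wings_q(W')$ and takes the others to zero.
\end{result}
\begin{proof}
  Include the values of the given cuts among the $s_i$, and lift a basis of the extended
  filtration. The link of a point in $\Dgm_p(f)$ has the layers that contain its birth
  and its death, and $\partial c$ and $c$ have dimensions $p$ and $p+1$. Now apply the
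  Spreading Lemma and \eqref{eq:rule}, noting that the dimension of a point determines
  to which part of $\Wings_q$ it can belong.
\end{proof}

In particular, the image, kernel, and cokernel have bases indexed by the intersection
and the two differences of $\Wings_q(W)$ and $\Wings_q(W')$. Substituting the four
windows of the Window Lemma gives the Interlevel Set, Image, and Co/kernel Lemmas of
\cite{BEMP13}, where the two parts of $\Wings_q$ are called $\lambda$ and $\varrho$.
For example, $\Hg_p(f^{-1}[a,b])\cong\Hg_{p+1}\win{b}{\bar a}$ has a basis vector for
each of the following points:
\[
  \begin{array}{l|ccc}
     & \mbox{ordinary } (x,y) & \mbox{extended } (x,\bar y)
     & \mbox{relative } (\bar x,\bar y)\\ \hline
    \mbox{dimension } p   & x<b<y & x<b,\ a<y & \mbox{none}\\
    \mbox{dimension } p+1 & \mbox{none} & b<x,\ y<a & y<a<x
  \end{array}
\]

\section{Windows and Robustness}
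\label{sec4}

A perturbation of $f$ changes the filtration but not the complex $\Kg_\omega$. This
lets us compare all perturbations with one map between windows.

\paragraph{Shifting a window.}
For a cut $\tau$ with finite value, let $\tau+r$ and $\tau-r$ be the cuts at distance
$r$ after and before it in its own half of the order. Thus $\bar x+r=\overline{x-r}$.
If $\|h-f\|_\infty\le r$, then the filtration $\Kg^h$ defined by $h$ satisfies
\begin{equation}
  \Kg_{\tau-r}\subseteq\Kg^h_\tau\subseteq\Kg_{\tau+r}.
  \label{eq:inter}
\end{equation}
Let $W=\win{\sigma}{\tau}$ be the window of $I$, and write $W\pm r$ for the result of
shifting both cuts. If $I$ is open and $2r\ge b-a$, then $\Y_r=\Y_r'$, so
$\Ug(r)=\Tg_r=\Bg_r=0$. We set this case aside. In all others, $W+r$ is the window of
the interval $I_r$ obtained from $I$ by moving closed ends outward and open ends inward
by $r$. The inclusions
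\[
  (h^{-1}(\A),h^{-1}(\A'))\subseteq h^{-1}I
  \qquad\mbox{and}\qquad
  (\Y_r,\Y_r')\subseteq f^{-1}I_r
\]
are of the form \eqref{eq:exc}, and the formulas in the Window Lemma commute with the
inclusion $h^{-1}I\subseteq f^{-1}I_r$. We may therefore identify $\Hg(\Y_r,\Y_r')$
with $\Hg(W+r)$, and $\mathsf{j}_h$ with the map
$\Hg(\Kg^h_\tau/\Kg^h_\sigma)\to\Hg(W+r)$ given by \eqref{eq:inter}.

\begin{result}{Shift Formula}
  Let $\Pg_r$ be the image of $\Hg(W-r)\to\Hg(W+r)$. Then
  $\Ug(r)=\Tg_r\cap\Bg_r=\Pg_r$.
\end{result}
\begin{proof}
  By \eqref{eq:inter}, this map factors through every $\mathsf{j}_h$. Hence
  $\Pg_r\subseteq\Ug(r)\subseteq\Tg_r\cap\Bg_r$, and it suffices to show
  $\Tg_r\cap\Bg_r\subseteq\Pg_r$. Replacing $f$ by $f-r$ shifts the unbarred cuts
  forward and the barred cuts backward, and $f+r$ does the opposite. If $I$ is
  half-open, then $\sigma$ and $\tau$ lie in the same half, so one of $\Tg_r$ and
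  $\Bg_r$ equals $\Pg_r$.

  Otherwise, $\sigma$ is unbarred and $\tau$ is barred, and $\Tg_r$ and $\Bg_r$ are the
  images of $\Hg\win{\sigma+r}{\tau-r}$ and $\Hg\win{\sigma-r}{\tau+r}$. A class in both
  has a representative $w\in\Kg_{\tau-r}$ and another representative, $w+t+\partial v$,
  whose boundary lies in $\Kg_{\sigma-r}$. Here $v\in\Kg_{\tau+r}$ and
  $t\in\Kg_{\sigma+r}\subseteq\Kg_{\tau-r}$. The representative $w+t$ has both
  properties, so the class lies in $\Pg_r$.
\end{proof}

The first equality contains the Point and Interval Formulas of \cite{BEMP13}.

\paragraph{Measuring distances.}
Let $f$ be tame, and let $a$ and $b$ be regular. For all but finitely many $r$, the
values $a\pm r$ and $b\pm r$ are regular as well. By the Reading Lemma, the
$q$-dimensional part of $\Pg_r$ then has a basis indexed by
$\Wings_q(W-r)\cap\Wings_q(W+r)$. These are the points of $\Wings_q(W)$ that satisfy
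\[
  \beta<\sigma-r,\quad \sigma+r<\delta<\tau-r
  \qquad\mbox{or}\qquad
  \sigma+r<\beta<\tau-r,\quad \tau+r<\delta .
\]
So a point leaves the well group when $r$ reaches the distance between the sets
$\{\beta,\delta\}$ and $\{\sigma,\tau\}$, where cuts in different halves count as
infinitely far apart. If $I$ is open, this value is capped at $(b-a)/2$, by the case we
set aside. The multiset of these values is the well diagram.

\section{Discussion}
\label{sec5}

The proof rests on indexing the pyramid by pairs of cuts in one filtration. A sweep is
then a spanning tree on the cuts, and the five lemma makes the basis property
transitive. This replaces both the diamond-by-diamond construction of \cite{BEMP13} and
the structure theorems behind the later proofs. The argument for the Pyramid Basis
Theorem never divides by a scalar or counts a dimension. It therefore holds over any
coefficient ring, given excision and a basis to start from. The field and tameness are
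needed for the diagram, not for the extension.

Like the theorem in \cite{BEMP13}, ours concerns a pyramid on finitely many values. We
do not reprove the continuous versions in \cite{BLO20b,BBF21}, which allow infinitely
many critical values. There, the Lifting Lemma would have to correct a chain infinitely
often, and transitivity alone would no longer connect all cuts. We leave open whether an
equally short argument covers that setting.

\end{document}
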